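\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}

\title{A Tight Oracle Complexity Analysis for Minimizing Strongly Convex Functions under an Arbitrary Linear Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

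\begin{abstract}
Finite sums, their Fenchel duals, and multi-block models with linear constraints all ask to minimize $g_1(y_1)+\cdots+g_m(y_m)$ over a known subspace. An algorithm reaches each $g_i$ through its gradient, the gradient of its conjugate, or its proximal map. We determine how often each oracle must be called, for every subspace, all smoothness and strong convexity constants, and every assignment of oracles to functions. The answer is governed by an explicit effective condition number $\kappa_i$ of each function. In high dimension, every randomized algorithm needs $\Omega((\sqrt{\kappa_i}-1)\log(1/\epsilon))$ calls to the $i$th oracle, and a new splitting method makes $O(\sqrt{\kappa_i}\log(1/\epsilon))$ calls to it, for all $i$ at once. With proximal oracles the two bounds are asymptotically within a factor of two. The upper bound can be smaller than the known bounds for ADMM by a factor of order $m$, and smaller than those for accelerated coordinate methods by a factor of order $\sqrt m$. We then close the gap left by Wang and Zhang for the dual of the finite sum model, and settle the multi-block model without rank assumptions. Finally, we extend the method to composite problems whose smooth part is strongly convex with respect to an arbitrary matrix.
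\end{abstract}

\section{Introduction}

We study the model
\begin{equation}\label{model}
\min\ \sum_{i=1}^m g_i(y_i)\qquad\text{s.t.}\quad y=(y_1,\dots,y_m)\in V,
\end{equation}
where $g_i:\R^{n_i}\to\R$ is $\mu_i$-strongly convex and $L_i$-smooth, and $V$ is a known linear subspace. The choice $V=\{y_1=\cdots=y_m\}$ gives the finite sum model, and its Fenchel dual has $V=\{\sum_iy_i=0\}$. Other instances are objectives $\sum_i g_i(B_ix)$ and, after a translation, multi-block constraints $\sum_iA_iy_i=c$ and network flows \cite{Rock}. Three oracles are in common use. The \emph{gradient oracle} evaluates $\nabla g_i$. The \emph{conjugate oracle} evaluates $\nabla g_i^*$; that is, it minimizes $g_i$ plus a linear function. The \emph{proximal oracle} minimizes $g_i$ plus a convex quadratic, as in ADMM. By \emph{oracle complexity} we mean the number of calls needed to reach accuracy $\epsilon$. Linear algebra involving $V$ is not counted.

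For finite sums the picture is well understood. With equal constants, $O((m+\sqrt{mL/\mu})\log(1/\epsilon))$ calls suffice \cite{LanZhou,Katyusha,SSNM,PointSAGA}, and Woodworth and Srebro \cite{WS} showed that the square root term is needed by all randomized algorithms, even with proximal oracles. With varying constants, Wang and Zhang \cite{WZ} obtained $O((m+\sum_i\sqrt{L_i/\sum_j\mu_j})\log(1/\epsilon))$ gradient calls and a nearly matching lower bound for methods that move in the span of past gradients; see also \cite{Agarwal,JST}.

Less is known for other couplings. For the constraint $\sum_iy_i=0$, the bounds in \cite{WZ} do not meet, and the authors ask to improve them. For proximal oracles there are two main families of upper bounds. Douglas--Rachford splitting and ADMM \cite{LM,GB} call every oracle in every iteration, and their rate depends on a global condition number. Accelerated coordinate and stochastic primal-dual methods \cite{APCG,AQRY,NS,SPDHG} call one oracle at a time, but they measure either the primal or the dual strong convexity by a diagonal matrix. The optimal methods of \cite{Salim} for affine constraints and of \cite{ZG} for heterogeneous compositions treat all the gradients in each iteration together. To our knowledge, none of these results identifies the complexity of \eqref{model} for a given $V$.

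We give a formula for it. To state the simplest case, let $V=V_0\otimes\R^n$ with $V_0\subseteq\R^m$, as in the finite sum model and its dual. The smallest and largest curvatures that the rest of the problem can exert on $y_i$ are
\begin{equation}\label{sigma}
\underline\sigma_i=\min\Big\{\sum_{j\ne i}\mu_jv_j^2: v\in V_0,\ v_i=1\Big\},\qquad
\overline\sigma_i=\min\Big\{\sum_{j\ne i}L_jv_j^2: v\in V_0,\ v_i=1\Big\}.
\end{equation}
According to whether $g_i$ has a gradient, conjugate or proximal oracle, let $\kappa_i$ be
\begin{equation}\label{cross}
\kappa_i^{\tG}=\frac{L_i+\underline\sigma_i}{\mu_i+\underline\sigma_i},\qquad
\kappa_i^{\tC}=\frac{L_i(\mu_i+\overline\sigma_i)}{\mu_i(L_i+\overline\sigma_i)},\qquad
\kappa_i^{\tP}=\frac{(L_i+\underline\sigma_i)(\mu_i+\overline\sigma_i)}{(\mu_i+\underline\sigma_i)(L_i+\overline\sigma_i)}.
\end{equation}
For a general $V$ these ratios become largest eigenvalues. We prove that, in high dimension, every randomized algorithm calls the $i$th oracle $\Omega((\sqrt{\kappa_i}-1)\log(1/\epsilon))$ times, however often it calls the others (Theorem~\ref{thm:lower}). We also give one algorithm that calls it $O(\sqrt{\kappa_i}\log(1/\epsilon))$ times, simultaneously for all $i$ (Theorem~\ref{thm:upper}). Thus there is no trade-off between the oracles, and the same algorithm is optimal whatever their relative costs.

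When all the oracles are gradients, the upper bound can also be obtained by applying \cite{WZ} in a suitable norm on $V$, in the spirit of leverage score sampling \cite{Agarwal}; the case of conjugate oracles follows by duality. The new parts are the upper bound for proximal and mixed oracles, and the lower bound for each fixed coupling. For two functions, a Peaceman--Rachford rate that uses all four constants appears in \cite{BR}. Further credits accompany the proofs.

Section~\ref{sec:normal} reduces \eqref{model} to a self-dual normal form. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two bounds. Sections~\ref{sec:sum} and~\ref{sec:block} apply them to the finite sum model, its dual, and the multi-block model. Section~\ref{sec:comp} treats composite problems and compares the rates with earlier ones, and Section~\ref{sec:end} lists what remains open.

\section{A Normal Form and Its Condition Numbers}\label{sec:normal}

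We write $\|x\|_Z^2=\ip{x}{Zx}$, and $E_i$ for the embedding of the $i$th block. Both bounds will be proved for
\begin{equation}\label{normal}
\min_x\ \frac12\|x\|_Z^2+\sum_{i=1}^m h_i(x_i),
\end{equation}
where $Z\succ0$ is known and the $h_i$ are arbitrary proper closed convex functions. The solution $x^\star$ is characterized by $w_i^\star\in\partial h_i(x_i^\star)$ for all $i$, where $w^\star=-Zx^\star$. Given a starting point $x^0$, we call $x$ an \emph{$\epsilon$-solution} if $\|x-x^\star\|_Z^2\le\epsilon\|x^0-x^\star\|_Z^2$.

Let $S_i=((Z^{-1})_{ii})^{-1}$. This is a Schur complement, so $\|\xi\|_{S_i}^2=\min\{\|x\|_Z^2:x_i=\xi\}$. In particular $S_i\preceq Z_{ii}$. Applying the same identity to $Z$ and to $Z^{-1}$ gives
\begin{equation}\label{schur}
\|x_i\|_{S_i}\le\|x\|_Z,\qquad \|(Zx)_i\|_{Z_{ii}^{-1}}\le\|x\|_Z .
\end{equation}

A \emph{call to $h_i$ in the metric $T\succ0$}, with input $(\bar a,\bar b)$, returns the unique pair $(a,b)$ with
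\begin{equation}\label{call}
b\in\partial h_i(a),\qquad b+Ta=\bar b+T\bar a,
\end{equation}
and the value $h_i(a)$. Equivalently, $a$ minimizes $h_i(\cdot)-\ip{\bar b}{\cdot}+\frac12\|\cdot-\bar a\|_T^2$. Each block has one of three types, which fixes the allowed metrics and the \emph{effective condition number} $\kappa_i\ge1$:
\[
\begin{array}{c|l|l}
\text{type}&\text{allowed metrics}&\kappa_i\\ \hline
\tG&\text{one prescribed }T_i\succeq Z_{ii}&\lmax(S_i^{-1}T_i)\\
\tC&\text{one prescribed }T_i\preceq S_i&\lmax(T_i^{-1}Z_{ii})\\
\tP&\text{all }T\succ0&\lmax(S_i^{-1}Z_{ii})
\end{array}
\]

The normal form is self-dual. The vector $w^\star$ solves \eqref{normal} with $(Z^{-1},h_i^*)$ in place of $(Z,h_i)$, and this substitution turns $(Z_{ii},S_i)$ into $(S_i^{-1},Z_{ii}^{-1})$. A call to $h_i$ in the metric $T$ is a call to $h_i^*$ in the metric $T^{-1}$. Hence duality exchanges the types $\tG$ and $\tC$, and preserves the type $\tP$ and every $\kappa_i$. It also preserves errors, since $\|x\|_Z=\|Zx\|_{Z^{-1}}$.

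We now return to \eqref{model}.

\begin{assumption}\label{ass1}
Each $g_i$ is $\mu_i$-strongly convex and $L_i$-smooth, with known constants $0<\mu_i<L_i<\infty$.
\end{assumption}

Each of the three oracles returns a point together with the value and the gradient of $g_i$ there. The quadratic given to the proximal oracle may have infinite curvature in some directions, so this oracle includes the other two. Put $D_i=L_i-\mu_i$, $M=\mathrm{diag}(\mu_iI)$, $\bar M=\mathrm{diag}(L_iI)$ and $D=\bar M-M$. Let the columns of $B$ be a basis of $V$, and define
\begin{equation}\label{Zdef}
R=B(B^\top MB)^{-1}B^\top,\qquad \bar R=B(B^\top\bar MB)^{-1}B^\top,\qquad Z=(R+D^{-1})^{-1}=D-D\bar RD .
\end{equation}
The last equality is the Woodbury identity.

\begin{lemma}\label{lem:reduce}
Under Assumption~\ref{ass1}, Model~\eqref{model} is equivalent to \eqref{normal} in the following sense.
\begin{itemize}
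\item[(a)] The formula $g_i(y)=\frac{\mu_i}2\|y\|^2+\min_a\{h_i(a)+\frac{D_i}2\|y-a\|^2\}$ is a bijection between proper closed convex functions $h_i$ and functions $g_i$ satisfying Assumption~\ref{ass1}.
\item[(b)] The map $x\mapsto(y,u)$ given by $y=RZx$ and $u=My-Zx$ is a linear bijection onto $V\times V^\perp$. It sends $x^\star$ to the solution $y^\star$ of \eqref{model} and its multiplier $(\nabla g_i(y_i^\star))_i$. Moreover,
\begin{equation}\label{energy}
\|x\|_Z^2=\sum_{i=1}^m\Big(\mu_i\|y_i\|^2+\frac1{D_i}\|u_i-\mu_iy_i\|^2\Big).
\end{equation}
\item[(c)] The gradient oracle has type $\tG$ with $T_i=D_iI$. The conjugate oracle has type $\tC$ with $T_i=(\mu_iD_i/L_i)I$. The proximal oracle provides exactly the metrics between these two, which include all $T$ with $S_i\preceq T\preceq Z_{ii}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $g_i-\frac{\mu_i}2\|\cdot\|^2$ is convex and $D_i$-smooth, and such functions are exactly the Moreau envelopes with this parameter \cite[Theorem 18.15]{BC}. This proves (a); the same transformation underlies \cite{THG}. By the formula for the gradient of an envelope, $u=\nabla g_i(y)$ if and only if $b\in\partial h_i(a)$, where
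\begin{equation}\label{graph}
y=a+b/D_i,\qquad u=\mu_iy+b=\mu_ia+(L_i/D_i)\,b .
\end{equation}

For (b), let $w=-Zx$, so that $y=-Rw\in V$ and $u=My+w$. From $B^\top MR=B^\top$ we get $u\in V^\perp$. Also $x=-(R+D^{-1})w=y-D^{-1}w$. Thus $(x_i,w_i)$ and $(y_i,u_i)$ are related by \eqref{graph}. The map is therefore injective, hence bijective by counting dimensions, and it matches the optimality conditions of the two problems. Finally, $RMR=R$ gives $\|x\|_Z^2=\ip{w}{(R+D^{-1})w}=\|y\|_M^2+\|w\|_{D^{-1}}^2$.

For (c), a proximal call with Hessian $Q\succeq0$ prescribes the value of $u+Qy$. By \eqref{graph}, this amounts to prescribing $b+Ta$, where $T=D_i(L_iI+Q)^{-1}(\mu_iI+Q)$. As an eigenvalue of $Q$ runs from $0$ (the conjugate oracle) to $\infty$ (the gradient oracle), that of $T$ runs from $\mu_iD_i/L_i$ to $D_i$. By \eqref{Zdef}, $Z_{ii}\preceq D_iI$. Since $M^{1/2}RM^{1/2}$ is an orthogonal projector, $R\preceq M^{-1}$, and so $S_i^{-1}=R_{ii}+D_i^{-1}I\preceq (L_i/(\mu_iD_i))I$.
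\end{proof}

In particular, $\kappa_i\le L_i/\mu_i$ for every $V$ and every oracle. We measure accuracy in \eqref{model} by the norm \eqref{energy}, which controls both the solution and the multiplier.

\section{A Lower Bound on the Oracle Complexity}\label{sec:lower}

As usual, the lower bound requires a large dimension. The \emph{$n$-fold copy} of a problem has variables $x_i\in\R^{n_i}\otimes\R^n$, matrix $Z\otimes I_n$, and prescribed metrics $T_i\otimes I_n$. For \eqref{model} this means replacing $V$ by $V\otimes\R^n$. The numbers $\kappa_i$ do not change, and we keep the notation $\|\cdot\|_Z$. For $e\in\R^n$, let $x[e]$ be the contraction of $x$ with $e$. Then $\|x\|_Z^2$ is the sum of $\|x[e]\|_Z^2$ over any orthonormal basis of $\R^n$.

Following \cite{WS}, we split Nesterov's chain \cite{Nesterov} into odd and even links, give the links a small tolerance, and hide the chain by a random rotation. Fix an integer $k\ge0$, a number $\delta\ge0$, and orthonormal vectors $e_1,\dots,e_{2k+1}\in\R^n$. For $p\in\R^n$ write $p_l=\ip{e_l}{p}$, and set $p_0=1$. \emph{Link $l$} is the constraint $|p_{l-1}-p_l|\le\delta$. Define two compact convex sets by
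\[
K_1=\{p:\|p\|^2\le2k+1,\text{ all odd links hold}\},\qquad K_2=\{p:\|p\|^2\le2k+1,\text{ all even links hold}\}.
\]
If $\delta=0$ and the norm bound is dropped, these become an affine space $K_1^0$ and a linear space $K_2^0$. Let $\Pi$ be the orthogonal projector onto $K_2^0$, and let $q(\kappa)=(\sqrt\kappa-1)/(\sqrt\kappa+1)$.

\begin{lemma}\label{lem:chain}
For $\k'>1$ the following holds: the minimizer of $\|p\|^2+(\k'-1)\|p-\Pi p\|^2$ over $K_1^0$ satisfies $\|p\|^2\le2k+1$ and $p_{2k+1}\ge q(\k')^k$.
\end{lemma}

\begin{proof}
The minimizer lies in the span of the $e_l$. Write $t_0=p_1=1$ and $t_l=p_{2l}=p_{2l+1}$. The objective is $1+2\sum_{l=1}^kt_l^2+\frac{\kappa'-1}2\sum_{l=1}^k(t_{l-1}-t_l)^2$. With $q=q(\kappa')$ and $t_{k+1}:=t_k$, the stationarity conditions read $t_{l-1}+t_{l+1}=(q+q^{-1})t_l$. Their solution is $t_l=(q^l+q^{2k+1-l})/(1+q^{2k+1})$. Hence $0<t_l\le1$ and $t_k\ge q^k$.
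\end{proof}

For each block $i$ with $\kappa_i>1$ we build an instance $\mathcal I_i$ that is hard for the $i$th oracle.

\smallskip\noindent\emph{Type $\tP$.} Choose $\xi$ with $Z_{ii}\xi=\kappa_iS_i\xi$ and $\|\xi\|_{S_i}=1$. Let $(\xi_1,\dots,\xi_m)$ minimize $\|\cdot\|_Z$ subject to $\xi_i=\xi$. Let $h_i$ be the indicator function of $\xi\otimes K_1$, and for $j\ne i$ let $h_j$ be that of $\xi_j\otimes K_2$.

\smallskip\noindent\emph{Type $\tG$.} Choose $\xi$ with $T_i\xi=\kappa_iS_i\xi$ and $\|\xi\|_{S_i}=1$. Let $h_j=0$ for $j\ne i$, and
\[
h_i(a)=\min\Big\{\frac{\kappa_i}8\|p-p'\|^2:\ a=\xi\otimes\frac{p+p'}2,\ p\in K_1,\ p'\in K_2\Big\},
\]
which is a proximal average \cite{BGLW} of two indicator functions. To answer a call, write $\bar a+T_i^{-1}\bar b$ as $\xi\otimes v$ plus a remainder that is $T_i$-orthogonal to $\xi\otimes\R^n$. Up to a constant, the call minimizes
\[
\frac{\kappa_i}8\|p-p'\|^2+\frac{\kappa_i}2\Big\|\frac{p+p'}2-v\Big\|^2=\frac{\kappa_i}4\big(\|p-v\|^2+\|p'-v\|^2\big).
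\]
It is thus answered by projecting $v$ once onto $K_1$ and once onto $K_2$.

\smallskip\noindent\emph{Type $\tC$.} Build the type $\tG$ instance for $(Z^{-1},T_i^{-1})$, and replace all its functions by their conjugates.

\smallskip
In each case, a call to $h_i$ uses $K_1$ once, and a call to any other function does not use $K_1$. Put $q_i=q(\kappa_i)$, and let $\vartheta_i=1$ for type $\tP$ and $\vartheta_i=2$ otherwise.

\begin{lemma}\label{lem:hidden}
For all small enough $\delta>0$, independently of $n$ and of the vectors $e_l$, the solution of $\mathcal I_i$ is nonzero and satisfies
\[
\|x^\star[e_{2k+1}]\|_Z^2\ge\frac{q_i^{2\vartheta_ik}}{3\kappa_i}\,\|x^\star\|_Z^2 .
\]
\end{lemma}

\begin{proof}
By duality we need only consider types $\tP$ and $\tG$. Projecting onto the span of the $e_l$ preserves feasibility and does not increase the objective, so we may take $n=2k+1$. As $\delta\downarrow0$, the compact sets $K_1,K_2$ decrease to their versions at $\delta=0$. Every limit point of minimizers is then a minimizer at $\delta=0$, and so $x^\star$ converges to the unique solution there. It suffices to prove the claim at $\delta=0$ with $2\kappa_i$ in place of $3\kappa_i$. We drop the norm bounds, since the solutions found below satisfy them by Lemma~\ref{lem:chain}.

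For type $\tP$, fix $x_i=\xi\otimes p$ and split $\R^n$ into $K_2^0$ and its orthogonal complement. On the complement only block $i$ is nonzero, and it contributes $\kappa_i\|p-\Pi p\|^2$ to $\|x\|_Z^2$. On $K_2^0$ the contribution is at least $\|\Pi p\|^2$ by \eqref{schur}, with equality for $x_j=\xi_j\otimes\Pi p$. So the optimal $p$ is that of Lemma~\ref{lem:chain} with $\kappa'=\kappa_i$, and \eqref{schur} gives $\|x^\star[e_{2k+1}]\|_Z\ge q_i^k$. The feasible point $x_i=\xi\otimes e_1$, $x_j=0$ $(j\neq i)$ shows that $\|x^\star\|_Z^2\le\kappa_i$.

For type $\tG$, minimizing over the other blocks leaves
\[
\frac18\|p+p'\|^2+\frac{\kappa_i}8\|p-p'\|^2=\frac{1+\kappa_i}8\big(\|p\|^2+\|p'\|^2-2\gamma\ip{p}{p'}\big),\qquad \gamma=\frac{\kappa_i-1}{\kappa_i+1}.
\]
The best $p'\in K_2^0$ is $\gamma\Pi p$. What remains is a positive multiple of the objective in Lemma~\ref{lem:chain}, with $\kappa'=1/(1-\gamma^2)=(\kappa_i+1)^2/(4\kappa_i)$, for which $q(\kappa')=q_i^2$. No even link involves $e_{2k+1}$, so $p'_{2k+1}=\gamma p_{2k+1}\ge0$, and \eqref{schur} gives $\|x^\star[e_{2k+1}]\|_Z\ge q_i^{2k}/2$. Since $h_i\ge0$, the choice $p=e_1$, $p'=0$ shows that $\|x^\star\|_Z^2\le(1+\kappa_i)/4\le\kappa_i/2$.
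\end{proof}

Placing these instances side by side, as in \cite{LanZhou,WZ}, makes all the oracles hard at once.

\begin{theorem}\label{thm:lower}
Fix $Z$, the types and prescribed metrics, $\epsilon\in(0,1)$, and any integer $N$. On a sufficiently large copy of \eqref{normal} there is a random instance with the following property. Let a randomized algorithm start from $x^0=0$ and make at most $N$ calls, with arbitrary inputs, of which $N_i$ are to $h_i$. With probability at least $0.9$, either its output is not an $\epsilon$-solution, or
\begin{equation}\label{lb}
N_i\ \ge\ \frac{\sqrt{\kappa_i}-1}{4\vartheta_i}\,\log\frac1{9m\kappa_i\epsilon}\qquad\text{for every }i=1,\dots,m .
\end{equation}
\end{theorem}

\begin{proof}
We may ignore the blocks for which the right side of \eqref{lb} is not positive. For each of the remaining $m'\le m$ blocks, let $k_i\ge0$ be the largest integer with $q_i^{2\vartheta_ik_i}\ge9m\kappa_i\epsilon$. Build $\mathcal I_i$ with $k=k_i$ on its own copy of $\R^n$, using an independent, uniformly random orthonormal system and a $\delta$ that satisfies Lemma~\ref{lem:hidden} for all $i$. Replacing each function $h$ of $\mathcal I_i$ by $s^2h(\cdot/s)$ multiplies the solution by $s$. Choose $s$ so that the solution has squared norm $1/m'$. Let $h_j$ be the sum of the $j$th functions of these instances. Then $\|x^\star\|_Z=1$, and the last vector $e^{(i)}$ of the $i$th chain satisfies
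\begin{equation}\label{last}
\|x^\star[e^{(i)}]\|_Z^2\ge3\epsilon .
\end{equation}

A call of type $\tG$ or $\tC$ splits into one call per instance. A call of type $\tP$ may mix the instances through its metric, but then $h_j$ is the indicator function of a product set. In either case the call is answered by one or two \emph{steps}. Each step minimizes a strictly convex quadratic over a product of known subspaces and of sets $K_1$ or $K_2$, with at most one such set from each instance.

We compare the algorithm's run with an \emph{ideal run}, in which all links are initially closed. At each step, consider every set $K_1$ or $K_2$ that the step uses. If the first closed link $l$ of its chain belongs to that set, open the link and reveal $e_l$. Then perform the minimization with all closed links dropped. After the opening, the first closed link, if there is one, belongs to the other set of the chain. Hence every dropped link involves only unrevealed vectors.

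The ideal run depends only on the algorithm's random seed and the revealed vectors. Conditionally on these, each unrevealed vector $e$ of the $i$th chain is uniform on the unit sphere of a subspace of dimension at least $n-2k_i$. A point $p$ computed at a step has $\|p\|^2\le2k_i+1$, so
\[
\Pr\big(|\ip{e}{p}|>\delta/2\big)\le\frac{4(2k_i+1)}{\delta^2(n-2k_i)} .
\]
Similarly, if the ideal output $\hat x$ has $\|\hat x\|_Z\le2$ and $e^{(i)}$ is unrevealed at the end, then the conditional probability that $\|\hat x[e^{(i)}]\|_Z^2>\epsilon/4$ is at most $16/(\epsilon(n-2k_i))$. The number of these events does not depend on $n$. For large $n$, therefore, none of them occurs with probability at least $0.9$.

Suppose that none occurs. Then every relaxed minimizer satisfies the dropped links, and so it is the true minimizer. By induction on the steps, the actual run equals the ideal run. Suppose also that $N_i\le k_i$ for some $i$. The $i$th chain has $k_i+1$ odd links, and only a call to $h_i$ can open one, so $e^{(i)}$ is never revealed. If $\|\hat x\|_Z>2$, then $\|\hat x-x^\star\|_Z>1$. Otherwise \eqref{last} gives $\|\hat x-x^\star\|_Z\ge\sqrt{3\epsilon}-\sqrt\epsilon/2>\sqrt\epsilon$. Hence an $\epsilon$-solution requires, for every $i$,
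\[
N_i\ge k_i+1>\frac{\log(1/(9m\kappa_i\epsilon))}{2\vartheta_i\log(1/q_i)} .
\]
The inequality $\log(1/q_i)\le2/(\sqrt{\kappa_i}-1)$ completes the proof.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:reduce}, the theorem holds for Model~\eqref{model} with any $V$ and any assignment of oracles. The budget $N$ affects only the dimension, so extra calls to the other oracles cannot reduce $N_i$.
\end{remark}

\section{An Upper Bound on the Oracle Complexity}\label{sec:upper}

The method keeps a pair $(x,w)$ with $w=-Zx$. It calls one function near $(x_i,w_i)$ and observes a primal and a dual residual. It then corrects $x$ along the $i$th block and, at the same time, along the $i$th block column of $Z^{-1}$. The squared lengths of these two corrections involve only $Z_{ii}$ and $(Z^{-1})_{ii}$, which is why no extreme eigenvalue of $Z$ enters the rate.

For a block of type $\tP$ we use the geometric mean of $S_i$ and $Z_{ii}$ as the metric:
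\[
T_i=S_i^{1/2}\big(S_i^{-1/2}Z_{ii}S_i^{-1/2}\big)^{1/2}S_i^{1/2}.
\]
The matrix in parentheses has its spectrum in $[1,\kappa_i]$. Therefore
\begin{equation}\label{mean}
S_i\preceq T_i\preceq Z_{ii},\qquad Z_{ii}\preceq\sqrt{\kappa_i}\,T_i,\qquad T_i\preceq\sqrt{\kappa_i}\,S_i ,
\end{equation}
and this metric is available in Model~\eqref{model} by Lemma~\ref{lem:reduce}(c). The parameters are
\begin{equation}\label{params}
\tau_i=\frac1{2+\sqrt{\kappa_i}},\qquad \theta=\frac1{\sum_j(2+\sqrt{\kappa_j})},\qquad \pi_i=\frac\theta{\tau_i}.
\end{equation}
A block of type $\tG$ or $\tC$ also stores its last answer $(a_i,b_i)$. The input of a call and the two step sizes are chosen as follows:
\begin{equation}\label{rules}
\begin{array}{c|c|c|c|c}
\text{type}&\bar a&\bar b&\alpha&\beta\\ \hline
\tG&(1-\tau_i)a_i+\tau_ix_i&w_i&1&\tau_i\\
\tC&x_i&(1-\tau_i)b_i+\tau_iw_i&\tau_i&1\\
\tP&x_i&w_i&\tau_i&\tau_i
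\end{array}
\end{equation}
The averaging in the first two rows is the device of \cite{LanZhou,SSNM}. The third row moves along the normal of the separating hyperplane used in projective splitting \cite{ES,CE}, restricted to one block and taken in the metric $Z$.

\begin{algorithm}[h]
\caption{Randomized two-sided splitting}\label{alg}
\begin{algorithmic}
\STATE Set $x=x^0$ and $w=-Zx$.
\STATE For each block of type $\tG$ or $\tC$, call $h_i$ with input $(x_i,w_i)$ and store the answer as $(a_i,b_i)$.
\FOR{$k=1,\dots,K$}
\STATE Draw $i$ with probability $\pi_i$, and form $\bar a,\bar b,\alpha,\beta$ by \eqref{rules}.
\STATE Call $h_i$ in the metric $T_i$ with input $(\bar a,\bar b)$, and let $(a_i,b_i)$ be the answer.
\STATE Set $x\leftarrow x+\alpha E_i(a_i-\bar a)-\beta Z^{-1}E_i(b_i-\bar b)$ and $w\leftarrow-Zx$.
\ENDFOR
\RETURN $x^K=x$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
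Let $\mathcal K=\sum_i\kappa_i$. Algorithm~\ref{alg} satisfies
\[
\E\|x^K-x^\star\|_Z^2\le3\mathcal K(1-\theta)^K\|x^0-x^\star\|_Z^2 .
\]
It thus finds an $\epsilon$-solution in expectation while calling each $h_i$ at most
$2+(2+\sqrt{\kappa_i})\log(3\mathcal K/\epsilon)$
times in expectation. If all blocks have type $\tP$, the factor $3\mathcal K(1-\theta)^K$ improves to $(1-2\theta)^K$, and the number of calls to $1+(1+\frac12\sqrt{\kappa_i})\log(1/\epsilon)$.
\end{theorem}

\begin{remark}
If $\kappa_i\ge2$ and $\epsilon\le(9m\mathcal K)^{-2}$, Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the $i$th oracle is needed $\Theta(\sqrt{\kappa_i}\log(1/\epsilon))$ times, with absolute constants. If all blocks have type $\tP$, the ratio of the two bounds tends to $2$ as $\epsilon\to0$ and then $\kappa_i\to\infty$.
\end{remark}

\begin{remark}
An iteration uses one block column of $Z$ and one of $Z^{-1}$, both of which can be computed in advance. When $V=V_0\otimes\R^n$, every $T_i$ is a multiple of the identity, a proximal call is an ordinary proximal step, and an iteration takes $O(mn)$ arithmetic operations.
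\end{remark}

The proof rests on an inequality that holds for each sampled index. Write $X=x-x^\star$ and $W=w-w^\star=-ZX$, and define
\[
H_i=\begin{cases}
h_i(a_i)-h_i(x_i^\star)-\ip{w_i^\star}{a_i-x_i^\star}&\text{for type }\tG,\\
h_i^*(b_i)-h_i^*(w_i^\star)-\ip{x_i^\star}{b_i-w_i^\star}&\text{for type }\tC,\\
0&\text{for type }\tP.
\end{cases}
\]
These terms are nonnegative. The Lyapunov function is $\Phi=\frac12\|X\|_Z^2+\sum_iH_i$. A superscript $+$ denotes the value after an iteration.

\begin{lemma}\label{lem:step}
If an iteration draws $i$, then $\Phi^+\le\Phi-\tau_iH_i+\tau_i\ip{X_i}{W_i}$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_i$, $d=a_i^+-\bar a$ and $r=b_i^+-\bar b$. By \eqref{call}, $r=-T_id$, so
\[
\rho:=-\ip{d}{r}=\|d\|_{T_i}^2=\|r\|_{T_i^{-1}}^2 .
\]
Expanding the square in the update of $x$ gives
\begin{equation}\label{expand}
\tfrac12\|X^+\|_Z^2=\tfrac12\|X\|_Z^2-\alpha\ip{W_i}{d}-\beta\ip{X_i}{r}+\tfrac12\big(\alpha^2\|d\|_{Z_{ii}}^2+\beta^2\|r\|_{S_i^{-1}}^2+2\alpha\beta\rho\big).
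\end{equation}
For type $\tG$ we have $Z_{ii}\preceq T_i\preceq\kappa_iS_i$, and for type $\tC$ we have $Z_{ii}/\kappa_i\preceq T_i\preceq S_i$. In both cases the expression in parentheses is at most $(1+\tau^2\kappa_i+2\tau)\rho\le2\rho$, by \eqref{params}. For type $\tP$ it is at most $2\tau^2(\sqrt{\kappa_i}+1)\rho\le2\tau\rho$, by \eqref{mean}. So it is always at most $2\max(\alpha,\beta)\rho$.

We claim that
\begin{equation}\label{local}
H_i^+\le(1-\tau)H_i+\alpha\ip{W_i}{d}+\beta\ip{X_i}{r}+\tau\ip{X_i}{W_i}-\max(\alpha,\beta)\rho .
\end{equation}
For type $\tG$, regard $H_i$ as a convex function of $a_i$. It vanishes at $x_i^\star$ and has the subgradient $b_i^+-w_i^\star=W_i+r$ at $a_i^+$. The subgradient inequality at the points $a_i$ and $x_i^\star$, with weights $1-\tau$ and $\tau$, gives
\[
H_i^+\le(1-\tau)H_i+\ip{W_i+r}{a_i^+-(1-\tau)a_i-\tau x_i^\star}=(1-\tau)H_i+\ip{W_i+r}{d+\tau X_i}.
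\]
This is \eqref{local}. For type $\tC$, the same argument applied to $h_i^*$ gives $H_i^+\le(1-\tau)H_i+\ip{X_i+d}{r+\tau W_i}$, which is again \eqref{local}. For type $\tP$, monotonicity of $\partial h_i$ gives $0\le\tau\ip{X_i+d}{W_i+r}$, which is \eqref{local} as well.

The terms $H_j$ with $j\ne i$ do not change. Adding \eqref{expand} and \eqref{local} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $\pi_i\tau_i=\theta$ and $\sum_i\ip{X_i}{W_i}=-\|X\|_Z^2$. Averaging Lemma~\ref{lem:step} over $i$ therefore yields
\[
\E\,\Phi^+\le\Phi-\theta\sum_iH_i-\theta\|X\|_Z^2\le(1-\theta)\Phi .
\]
If all blocks have type $\tP$, then $\Phi=\frac12\|X\|_Z^2$ and the middle expression equals $(1-2\theta)\Phi$.

It remains to bound the initial value of $\Phi$. For a block of type $\tG$ or $\tC$, the first call gives $(b_i-w_i^\star)+T_i(a_i-x_i^\star)=W_i+T_iX_i$. By convexity and \eqref{schur},
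\[
H_i\le\ip{a_i-x_i^\star}{b_i-w_i^\star}\le\tfrac14\|W_i+T_iX_i\|_{T_i^{-1}}^2\le\tfrac12\big(\|W_i\|_{T_i^{-1}}^2+\|X_i\|_{T_i}^2\big)\le\tfrac{1+\kappa_i}2\|X\|_Z^2 .
\]
Hence initially $2\Phi\le3\mathcal K\|x^0-x^\star\|_Z^2$, and the error bounds follow. The function $h_i$ is called $\pi_iK$ times in expectation within the loop. Taking $K=\lceil\theta^{-1}\log(3\mathcal K/\epsilon)\rceil$, or $K=\lceil(2\theta)^{-1}\log(1/\epsilon)\rceil$ when all blocks have type $\tP$, gives the stated counts.
\end{proof}

\section{The Complexity of the Finite Sum Model and Its Dual}\label{sec:sum}

Let $V=V_0\otimes\R^n$, and suppose that no coordinate vanishes identically on $V_0$. All diagonal blocks are now scalars. The Cauchy--Schwarz inequality in the norm of $M$ gives $R_{ii}=\max\{v_i^2/\|v\|_M^2:0\ne v\in V_0\}=1/(\mu_i+\underline\sigma_i)$, and likewise $\bar R_{ii}=1/(L_i+\overline\sigma_i)$. By \eqref{Zdef},
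\[
S_i=D_i\,\frac{\mu_i+\underline\sigma_i}{L_i+\underline\sigma_i},\qquad Z_{ii}=D_i\,\frac{\mu_i+\overline\sigma_i}{L_i+\overline\sigma_i}.
\]
Together with Lemma~\ref{lem:reduce}(c), this gives the formulas \eqref{cross}. Note the identity $\kappa_i^{\tG}\kappa_i^{\tC}=(L_i/\mu_i)\,\kappa_i^{\tP}$.

For the finite sum model, $\underline\sigma_i=\sum_{j\ne i}\mu_j$ and $\overline\sigma_i=\sum_{j\ne i}L_j$, so
\[
\kappa_i^{\tG}=1+\frac{L_i-\mu_i}{\sum_j\mu_j},\qquad \kappa_i^{\tP}=\kappa_i^{\tG}\Big(1-\frac{L_i-\mu_i}{\sum_jL_j}\Big).
\]
The first formula recovers the rate of \cite{WZ}. The second shows that a proximal oracle lowers $\kappa_i$ by more than a factor of two for at most one function.

Next consider the model
\begin{equation}\label{dualmodel}
\min\ \sum_{i=1}^mg_i(y_i)\qquad\text{s.t.}\quad y_1+\cdots+y_m=0
\end{equation}
with gradient oracles. Up to the factor $\log(1/\epsilon)$, the lower and upper bounds in \cite{WZ} are
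\[
\sum_{i\ge2}\Big(\sqrt{L_i/\mu_i}-1\Big)\qquad\text{and}\qquad m\,\min_j\max_{i\ne j}\sqrt{(L_j+L_i)/\mu_i},
\]
where $L_1/\mu_1$ is the largest ratio. For this model $\underline\sigma_i=(\sum_{j\ne i}1/\mu_j)^{-1}$, and we obtain the exact order.

\begin{corollary}\label{cor:dual}
Let $m\ge2$ and $L_i\ge3\mu_i$ for all $i$, and put $\omega_i=\mu_i^{-1}/\sum_j\mu_j^{-1}$. For small $\epsilon$ and large $n$, the randomized gradient complexity of \eqref{dualmodel} is
\[
\Theta\left(\sum_{i=1}^m\sqrt{1+(1-\omega_i)\Big(\frac{L_i}{\mu_i}-1\Big)}\ \log\frac1\epsilon\right).
\]
\end{corollary}

\begin{proof}
We have $R_{ii}=(1-\omega_i)/\mu_i$, so the expression under the root is $\kappa_i^{\tG}=1+D_iR_{ii}$. At most one index has $\omega_i>1/2$, and all the others have $\kappa_i^{\tG}\ge2$. Hence $\sum_i(\sqrt{\kappa_i^{\tG}}-1)$ and $\sum_i\sqrt{\kappa_i^{\tG}}$ have the same order. Now apply Theorems~\ref{thm:lower} and~\ref{thm:upper}.
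\end{proof}

Neither of the earlier bounds is tight. If all $\mu_i=1$, $L_1=m^4$ and $L_i=3$ for $i\ge2$, they have orders $m$ and $m^3$, while the true order is $m^2$.

It is observed in \cite{WZ} that the finite sum model and its dual seem to have different complexities. The reason is that duality exchanges the types $\tG$ and $\tC$. With proximal oracles the two models have the same $\kappa_i$.

\begin{remark}
With gradient oracles, accuracy may also be measured by $\|y-y^\star\|$ alone. Given $y$, one more call per block yields $(\nabla g_i(y_i))_i$. Projecting $y$ onto $V$ and this vector onto $V^\perp$ gives a pair whose error in \eqref{energy} is at most a constant times $\|y-y^\star\|^2$. The constant depends only on the $\mu_i$ and $L_i$, so it affects only the argument of the logarithm.
\end{remark}

\section{Multi-block Minimization with Linear Constraints}\label{sec:block}

Consider a feasible problem
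\begin{equation}\label{multi}
\min\ \sum_{i=1}^mg_i(y_i)\qquad\text{s.t.}\quad A_1y_1+\cdots+A_my_m=c .
\end{equation}
Translating by a feasible point gives \eqref{model} with $V=\ker A$, where $A=[A_1,\dots,A_m]$. With $\dagger$ denoting the pseudoinverse, put
\[
\Omega_i=\frac1{\mu_i}A_i^\top\Big(\sum_j\frac{A_jA_j^\top}{\mu_j}\Big)^{\dagger}A_i,\qquad
\bar\Omega_i=\frac1{L_i}A_i^\top\Big(\sum_j\frac{A_jA_j^\top}{L_j}\Big)^{\dagger}A_i,\qquad
\chi_i=\frac{L_i}{\mu_i}-1 .
\]

\begin{corollary}
Under Assumption~\ref{ass1}, Theorems~\ref{thm:lower} and~\ref{thm:upper} hold for \eqref{multi}, the former with $A_i\otimes I_n$ in place of $A_i$, and with
\[
\kappa_i^{\tG}=1+\chi_i\lmax(I-\Omega_i),\qquad \kappa_i^{\tC}=1+\chi_i\lmax(\bar\Omega_i),
\]
\[
\kappa_i^{\tP}=\frac{\mu_i}{L_i}\,\lmax\Big(\big(I+\chi_i(I-\Omega_i)\big)\big(I+\chi_i\bar\Omega_i\big)\Big).
\]
\end{corollary}

\begin{proof}
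The matrix $M^{1/2}RM^{1/2}$ is the orthogonal projector onto $\ker(AM^{-1/2})$. Hence $R_{ii}=(I-\Omega_i)/\mu_i$, and likewise $\bar R_{ii}=(I-\bar\Omega_i)/L_i$. By \eqref{Zdef}, $S_i^{-1}=(I+\chi_i(I-\Omega_i))/D_i$ and $Z_{ii}=(\mu_iD_i/L_i)(I+\chi_i\bar\Omega_i)$. The formulas follow from Lemma~\ref{lem:reduce}(c).
\end{proof}

The dual approach of \cite{WZ} uses conjugate oracles. Its bound has the form of Theorem~\ref{thm:upper}, with $\kappa_i^{\tC}-1$ replaced by the quantity
\[
\frac{\|A_i\|_2^2/\mu_i}{\sum_j\lmin(A_jA_j^\top)/L_j},
\]
which is never smaller, and is infinite unless some $A_j$ has full row rank. Our bound needs no rank condition. On the other hand, Algorithm~\ref{alg} factorizes matrices built from $A$, whereas \cite{WZ,Salim} only multiply by them.

\section{Composite Optimization with a Nonquadratic Coupling}\label{sec:comp}

The upper bound does not require the coupling to be quadratic, or even known. Consider
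\begin{equation}\label{comp}
\min_x\ F(x)=f(x)+\sum_{i=1}^mh_i(x_i),
\end{equation}
where the $h_i$ are proper closed convex functions and $f$ is accessed through its block gradients $\nabla_if$.

\begin{assumption}\label{ass2}
The function $f$ is differentiable, and there are known matrices $Z\succ0$ and $T_i\succ0$ such that, for all $x,x',d$ and $i$,
\[
f(x')\ge f(x)+\ip{\nabla f(x)}{x'-x}+\tfrac12\|x'-x\|_Z^2,\qquad f(x+E_id)\le f(x)+\ip{\nabla_if(x)}{d}+\tfrac12\|d\|_{T_i}^2 .
\]
\end{assumption}

Let $\kappa_i=\lmax(S_i^{-1}T_i)$, and keep the parameters \eqref{params}. We combine the type $\tG$ rule with Nesterov's two sequences \cite{Nesterov}. Start from $x=z=a=x^0\in\operatorname{dom}F$. In each iteration, set
\[
\bar x=\frac{x+\theta z}{1+\theta},\qquad \bar z=(1-\theta)z+\theta\bar x,
\]
and draw $i$ with probability $\pi_i$. Call $h_i$ in the metric $T_i$ with input $\bar a=(1-\tau_i)a_i+\tau_i\bar z_i$ and $\bar b=-\nabla_if(\bar x)$. If the answer is $(a_i^+,b_i^+)$, store $a_i^+$ and set
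\[
x^+=\bar x+E_i(a_i^+-\bar a),\qquad z^+=\bar z-\tau_iZ^{-1}E_i(b_i^+-\bar b).
\]

\begin{theorem}\label{thm:comp}
Under Assumption~\ref{ass2}, after $K$ iterations,
\[
\E\|z-x^\star\|_Z^2\le4(1-\theta)^K\big(F(x^0)-F(x^\star)\big).
\]
Hence $O(\sum_i\sqrt{\kappa_i}\log(1/\epsilon))$ block gradients and proximal calls suffice to make the left side at most $\epsilon\,(F(x^0)-F(x^\star))$.
\end{theorem}

\begin{proof}
Let $w^\star=-\nabla f(x^\star)$ and $\hat f(x)=f(x)-f(x^\star)+\ip{w^\star}{x-x^\star}\ge0$. Define $H_i$ as for type $\tG$, and let $\Phi=\hat f(x)+\frac12\|z-x^\star\|_Z^2+\sum_iH_i$. Take $d,r,\rho$ as in Lemma~\ref{lem:step}, and put $G=\nabla\hat f(\bar x)$ and $Y=\bar z-x^\star$. Then $b_i^+-w_i^\star=r-G_i$. Block smoothness, the subgradient inequality used in Lemma~\ref{lem:step}, and $T_i\preceq\kappa_iS_i$ give, respectively,
\begin{align*}
\hat f(x^+)&\le\hat f(\bar x)+\ip{G_i}{d}+\tfrac12\rho,\\
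H_i^+&\le(1-\tau_i)H_i+\ip{r-G_i}{d+\tau_iY_i},\\
\tfrac12\|z^+-x^\star\|_Z^2&\le\tfrac12\|Y\|_Z^2-\tau_i\ip{r}{Y_i}+\tfrac12\tau_i^2\kappa_i\rho .
\end{align*}
Add these, use $\ip{r}{d}=-\rho$ and $\tau_i^2\kappa_i\le1$, and average over $i$ to get
\[
\E\,\Phi^+\le\hat f(\bar x)-\theta\ip{G}{Y}+\tfrac12\|Y\|_Z^2+(1-\theta)\sum_iH_i .
\]
The definitions of $\bar x$ and $\bar z$ imply $\theta Y=\theta(\bar x-x^\star)+(1-\theta)(\bar x-x)$. By strong convexity,
\[
\hat f(\bar x)-\theta\ip{G}{Y}\le(1-\theta)\hat f(x)-\tfrac\theta2\|\bar x-x^\star\|_Z^2 .
\]
Also $\|Y\|_Z^2\le(1-\theta)\|z-x^\star\|_Z^2+\theta\|\bar x-x^\star\|_Z^2$. Therefore $\E\,\Phi^+\le(1-\theta)\Phi$. Initially, $\Phi=F(x^0)-F(x^\star)+\frac12\|x^0-x^\star\|_Z^2\le2(F(x^0)-F(x^\star))$.
\end{proof}

By Theorem~\ref{thm:lower}, methods that call $h_i$ in the metric $T_i$ cannot improve the order of this rate in high dimension when $\kappa_i\ge2$, even if $f$ is a known quadratic.

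We finish with a comparison. Take \eqref{normal} with scalar blocks and proximal oracles, as in the Lasso or box-constrained least squares. Then $\kappa_i=Z_{ii}(Z^{-1})_{ii}$ is the variance inflation factor of the $i$th variable. Once $Z$ is inverted, an iteration of Algorithm~\ref{alg} costs $O(m)$ operations. Up to the logarithm, the bounds for accelerated coordinate methods \cite{APCG,AQRY,NS} are at best $\sum_i\sqrt{Z_{ii}/\lambda_i}$, where $\mathrm{diag}(\lambda_i)\preceq Z$. Since this forces $\lambda_i\le S_i$, our bound is never larger. The same holds if these methods are applied to the dual.

The difference can be polynomial. Let $m$ be even, let $u,v\in\R^m$ be orthogonal unit vectors with entries $\pm m^{-1/2}$, and set
\[
Z=I+(m-1)uu^\top-(1-\tfrac1m)vv^\top,\qquad\text{so that}\qquad Z^{-1}=I+(m-1)vv^\top-(1-\tfrac1m)uu^\top .
\]
This models a design with one strong factor and one near collinearity. All diagonal entries of $Z$ and $Z^{-1}$ lie in $[1,2]$, so Algorithm~\ref{alg} makes $O(m\log(1/\epsilon))$ calls.

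For the coordinate methods, testing $\mathrm{diag}(\lambda_i)\preceq Z$ on $v$ gives $\sum_i\lambda_i\le1$. Their bound is thus at least $m^{3/2}\log(1/\epsilon)$, and by symmetry the same is true on the dual. For ADMM, every diagonal matrix $\Lambda\succ0$ has $\ip{u}{\Lambda u}=\ip{v}{\Lambda v}$, so $\Lambda^{-1/2}Z\Lambda^{-1/2}$ has condition number at least $m^2$. The bound of \cite{GB} with the best diagonal metric is then of order at least $m$ iterations, or $m^2$ calls, times $\log(1/\epsilon)$.

\section{Conclusion}\label{sec:end}

We have determined how often each function must be queried when strongly convex functions are coupled by a known subspace. The count for one function depends only on its own constants, its oracle, and the range of curvatures that the rest of the problem can exert on it. A single randomized method attains all these counts together. The finite sum model, its dual and the multi-block model are special cases.

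Several questions remain. When $\kappa_i$ is close to $1$, our two bounds differ by an additive $O(\log(1/\epsilon))$ calls to that oracle. The lower bound needs high-dimensional blocks, and it says nothing about scalar ones. We have not counted the linear algebra, and it would be useful to know how many products with the $A_i$ are needed to attain these oracle counts. Finally, the nonlinear model $f(g_1(x),\dots,g_m(x))$ studied in \cite{WZ} lies outside the present analysis.

\begin{thebibliography}{99}
\bibitem{Agarwal} N.~Agarwal, S.~Kakade, R.~Kidambi, Y.~T. Lee, P.~Netrapalli, and A.~Sidford, \emph{Leverage score sampling for faster accelerated regression and ERM}, ALT, 2020.
\bibitem{Katyusha} Z.~Allen-Zhu, \emph{Katyusha: the first direct acceleration of stochastic gradient methods}, STOC, 2017.
\bibitem{AQRY} Z.~Allen-Zhu, Z.~Qu, P.~Richt\'arik, and Y.~Yuan, \emph{Even faster accelerated coordinate descent using non-uniform sampling}, ICML, 2016.
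\bibitem{BC} H.~H. Bauschke and P.~L. Combettes, \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}, 2nd ed., Springer, 2017.
\bibitem{BGLW} H.~H. Bauschke, R.~Goebel, Y.~Lucet, and X.~Wang, \emph{The proximal average: basic theory}, SIAM J. Optim., 19 (2008).
\bibitem{BR} L.~Brice\~no-Arias and F.~Rold\'an, \emph{Optimal leveraging of smoothness and strong convexity for Peaceman--Rachford splitting}, preprint.
\bibitem{SPDHG} A.~Chambolle, M.~J. Ehrhardt, P.~Richt\'arik, and C.-B. Sch\"onlieb, \emph{Stochastic primal-dual hybrid gradient algorithm with arbitrary sampling and imaging applications}, SIAM J. Optim., 28 (2018).
\bibitem{CE} P.~L. Combettes and J.~Eckstein, \emph{Asynchronous block-iterative primal-dual decomposition methods for monotone inclusions}, Math. Program., 168 (2018).
\bibitem{PointSAGA} A.~Defazio, \emph{A simple practical accelerated method for finite sums}, NeurIPS, 2016.
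\bibitem{ES} J.~Eckstein and B.~F. Svaiter, \emph{General projective splitting methods for sums of maximal monotone operators}, SIAM J. Control Optim., 48 (2009).
\bibitem{GB} P.~Giselsson and S.~Boyd, \emph{Linear convergence and metric selection for Douglas--Rachford splitting and ADMM}, IEEE Trans. Automat. Control, 62 (2017).
\bibitem{JST} Y.~Jin, A.~Sidford, and K.~Tian, \emph{Sharper rates for separable minimax and finite sum optimization via primal-dual extragradient methods}, COLT, 2022.
\bibitem{LanZhou} G.~Lan and Y.~Zhou, \emph{An optimal randomized incremental gradient method}, Math. Program., 171 (2018).
\bibitem{APCG} Q.~Lin, Z.~Lu, and L.~Xiao, \emph{An accelerated randomized proximal coordinate gradient method and its application to regularized empirical risk minimization}, SIAM J. Optim., 25 (2015).
\bibitem{LM} P.-L. Lions and B.~Mercier, \emph{Splitting algorithms for the sum of two nonlinear operators}, SIAM J. Numer. Anal., 16 (1979).
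\bibitem{Nesterov} Y.~Nesterov, \emph{Lectures on Convex Optimization}, 2nd ed., Springer, 2018.
\bibitem{NS} Y.~Nesterov and S.~U. Stich, \emph{Efficiency of the accelerated coordinate descent method on structured optimization problems}, SIAM J. Optim., 27 (2017).
\bibitem{Rock} R.~T. Rockafellar, \emph{Network Flows and Monotropic Optimization}, Wiley, 1984.
\bibitem{Salim} A.~Salim, L.~Condat, D.~Kovalev, and P.~Richt\'arik, \emph{An optimal algorithm for strongly convex minimization under affine constraints}, AISTATS, 2022.
\bibitem{THG} A.~B. Taylor, J.~M. Hendrickx, and F.~Glineur, \emph{Smooth strongly convex interpolation and exact worst-case performance of first-order methods}, Math. Program., 161 (2017).
\bibitem{WZ} N.~Wang and S.~Zhang, \emph{A gradient complexity analysis for minimizing the sum of strongly convex functions with varying condition numbers}, arXiv:2208.06524, 2022.
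\bibitem{WS} B.~Woodworth and N.~Srebro, \emph{Tight complexity bounds for optimizing composite objectives}, NeurIPS, 2016.
\bibitem{SSNM} K.~Zhou, Q.~Ding, F.~Shang, J.~Cheng, D.~Li, and Z.-Q. Luo, \emph{Direct acceleration of SAGA using sampled negative momentum}, AISTATS, 2019.
\bibitem{ZG} A.~Zoll and B.~Grimmer, \emph{A universally optimal primal-dual method for minimizing heterogeneous compositions}, arXiv:2503.07566, 2025.
\end{thebibliography}

\end{document}
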